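\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\smz}{\setminus\mathbf{0}}
\newcommand{\half}{\tfrac12}
\newcommand{\qart}{\tfrac14}
\newcommand{\ip}{\mathbin{\lrcorner}}
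\newcommand{\we}{\wedge}
\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\vep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\parskip2pt

\centerline{\Large\bf Hopf maps and the circle quotient of a G$_2$ cone}

\vskip25pt

\begin{quote}\small
{\bf Abstract.} Short proofs are given of the formulae of Acharya, Bryant and
Salamon for the metric, curvature and symplectic form induced on $\R^6$ by a
circle action on the $G_2$ cone over $\CP^3$. The metric is obtained by
interpolating a quadratic polynomial in the size of the twistor fibres, and
the curvature is shown to have a logarithmic potential. Every step is carried
out by hand, starting from two identities for Hopf maps.
\end{quote}

\tableofcontents

\section{Introduction}

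The cone $\sC=\R^+\times\CP^3$ over the nearly-K\"ahler twistor space of $S^4$
carries a metric $h_2$ with holonomy $G_2$ and a parallel 3-form $\varphi$
\cite{BS,GPP}. Rotating a 2-plane in $\R^5$ defines a circle action on $\sC$,
with generator $X$ and quotient
\[ Q\colon\ \sC\longrightarrow\sM=\R^6\smz. \]
The fixed points map to two 3-planes, which Atiyah and Witten interpreted as
intersecting D6-branes \cite{AW}.

Acharya, Bryant and Salamon \cite{ABS} described this quotient by a pair of
vectors $\bu,\bv\in\R^3$, of lengths $u,v$. Their main theorem
\cite[Theorem 4.10]{ABS} asserts that the induced metric is
\begin{equation}\label{main}
g_2=\half dR^2+\half|d\bu+d\bv|^2+\frac2N|\bB|^2
+\frac1{2N}\Ga_+^2-\frac1{4N}\Ga_-^2
\end{equation}
on the smooth locus $\sM'=\{uv\ne0\}$. Here $R=u+v$, $N=6uv-2\,\bu\cdot\bv$,
and
\begin{equation}\label{BGa}
\begin{aligned}
\bB&=u\,d\bv-v\,d\bu,\\
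\Ga_+&=\bu\cdot d\bv+\bv\cdot d\bu-u\,dv-v\,du,\\
\Ga_-&=\bu\cdot d\bv-\bv\cdot d\bu+u\,dv-v\,du,
\end{aligned}
\end{equation}
so that $\Ga_\pm=(\bu/u\mp\bv/v)\cdot\bB$. Two companion theorems give the
curvature of $Q$ and Darboux coordinates for $\sigma=X\ip\varphi$. We shall
prove all three.

Formula \eqref{main} was found by computer. Its proof in \cite{ABS}, the only
one we know, goes through a second expression for the metric, which has
apparent poles where $\bu$ and $\bv$ point in opposite directions. That
expression rests on identities in eight real variables that are left to direct
calculation, and it is converted into \eqref{main} by checking a vector
identity in components.

These steps can be avoided. Rescaling the twistor fibres places $h_2$ in a
family $h_c$ that is affine in $c$. The quotient metric multiplied by
$h_c(X,X)$ is a $2\times2$ Gram determinant, and is therefore \emph{quadratic}
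in $c$. So it is determined by three easy cases: $c=1$, where the link is
K\"ahler; $c=3$, where the fibres have collapsed; and $c=\infty$, where only
the fibres are seen. These produce, in that order, the last three terms of
\eqref{main}, whose coefficients come from Lagrange interpolation.

The coordinates, the use of the family $h_c$ (the canonical variation of
\cite[Chapter 9]{Besse}) and the treatment of $c=1$ by the Gibbons-Hawking
ansatz \cite{GH} are taken from \cite{ABS}. The functions $m,f$ below also
occur there, in a later section on the twistor fibration, and Lemma \ref{mf}
corresponds to \cite[Lemma 4.9 and Proposition 6.2]{ABS}. We prove all that we
need of this. What we add is the interpolation, a two-line derivation of
$\Ga_\pm$, and the potential in Proposition \ref{pot}. Among related work,
Apostolov and Salamon \cite{ApS} set up circle reduction of $G_2$ holonomy in
general, and Anguelova and Lazaroiu \cite{AL} reduced toric $G_2$ cones in
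other coordinates. Fowdar \cite{Fow} used $(\bu,\bv)$ to describe a closed
$G_2$ structure on $\sC$, and Karigiannis and Lotay \cite{KL} related $Q$ to a
coassociative fibration.

\medskip
\begin{center}
\begin{tabular}{|l|c|l|}\hline
\multicolumn{3}{|c|}{\sc Glossary of notation}\\\hline\hline
symbol & defined on & description\\\hline\hline
$\eta$ & $\C^2,\ \HH^2$ & Hopf map\\
$m,\ f$ & $\C^2\times\C^2$ & Hermitian product, determinant\\\hline
$h_c$ & $\sC$ & conical metric\\
$N_c,\ \Theta_c$ & & squared length of $X$, connection form\\\hline
$g_c,\ F_c,\ \sigma$ & $\sM'$ & metric, curvature, symplectic form\\
$\bs,\ \bt$ & & unit vectors $\bu/u,\ \bv/v$\\\hline
\end{tabular}
\end{center}
\medskip

Section \ref{prelim} contains the linear algebra, and Section \ref{cone}
applies it to the cone. We prove \eqref{main} in Section \ref{metric}, as the
case $c=2$ of a formula valid for all $c<3$ (Theorem \ref{g}). The curvature
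is found in Section \ref{curv} (Theorem \ref{F}). It agrees with
\cite[Theorem 5.5]{ABS} in the K\"ahler and $G_2$ cases, and supplies a factor
missing there for other values of $c$. Section \ref{symp} deals with the
symplectic form (Theorem \ref{si}).

\section{Preliminaries}\label{prelim}

We regard symmetric 2-tensors as quadratic forms, so that 1-forms multiplied
without a wedge can be handled like numbers. Given a vector field $X$ and a
symmetric tensor $k$, possibly degenerate, set
\[ \Delta(k)=k(X,X)\,k-(X\ip k)^2. \]
If $k$ is a metric and $X$ generates a circle of isometries, then
$\Delta(k)/k(X,X)$ is the squared length of the component orthogonal to $X$.
It is therefore the pullback of the quotient metric.

\begin{lemma}\label{gram}
The operator $\Delta$ has the following properties.
\begin{enumerate}
\item[(i)] $\Delta(k-ck')$ is a polynomial in $c$ of degree at most two, in
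which $c^2$ has coefficient $\Delta(k')$.
\item[(ii)] If $X\ip k'=0$, then $\Delta(k+k')=\Delta(k)+k(X,X)\,k'$.
\item[(iii)] If $k=|\gamma|^2$ for a complex $1$-form with $\gamma(X)=2iw$,
then
\[ k(X,X)=4|w|^2,\quad X\ip k=2\Im(\ol w\gamma),\quad
   \Delta(k)=4\big(\Re(\ol w\gamma)\big)^2. \]
In particular, $\Delta(k)=0$ if $\gamma$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate from the definition. In (iii), we have
$X\ip k=\Re(\ol{2iw}\,\gamma)=2\Im(\ol w\gamma)$, and so
$\Delta(k)=4|\ol w\gamma|^2-4(\Im(\ol w\gamma))^2$.
\end{proof}

Let $\K$ be $\C$ or $\HH$. Elements of $\K^2$ are columns, and a star denotes
conjugate transpose. The Hopf map $\eta\colon\K^2\to\R\oplus\K$ is given by
\[ \eta(y)=\big(|y_0|^2-|y_1|^2,\ 2y_1\ol y_0\big),\qquad |\eta(y)|=|y|^2. \]
We need two classical facts about it.

\begin{lemma}\label{hopf}
For $y,z\in\K^2$,
\begin{align}
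2|y^*z|^2&=|y|^2|z|^2+\eta(y)\cdot\eta(z),\label{H1}\\
|y|^2|dy|^2&=|\Im(y^*dy)|^2+\qart|d\eta(y)|^2.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
If $\eta(y)=(\rho,w)$, then
\[ yy^*=\frac12\begin{pmatrix}|y|^2+\rho&\ol w\\ w&|y|^2-\rho\end{pmatrix}. \]
Give Hermitian matrices the inner product $\Re\operatorname{tr}(AB)$. Pairing
$yy^*$ with $zz^*$ yields \eqref{H1}. Taking the squared norm of
$d(yy^*)=dy\,y^*+y\,dy^*$ yields
\[ \half(d|y|^2)^2+\half|d\eta(y)|^2=2|y|^2|dy|^2+2\Re\big((y^*dy)^2\big). \]
This is \eqref{H2}, because $y^*dy$ has real part $\half d|y|^2$.
\end{proof}

\section{The cone in Hopf coordinates}\label{cone}

We first define the tensors to be reduced, with the normalizations of
\cite{ABS}. The cone $\sC$ is the quotient of $\HH^2\smz$ by right
multiplication by $e^{i\theta}$, and all tensors will be identified with their
pullbacks to $\HH^2\smz$. For $x\in\HH^2$, write
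\[ R=|x|^2,\qquad x^*dx=\half dR+\al_1i+\al_2j+\al_3k,\qquad
   \beta=\al_2+i\al_3. \]
The twistor fibration over $S^4$ is induced by $\eta(x)/R$, and $|\beta|^2/R^2$
restricts to the round metric of radius $\half$ on its fibres. Set
\begin{equation}\label{h3}
h_c=\half dR^2+\half|d\eta(x)|^2+(3-c)|\beta|^2.
\end{equation}
The first two terms add up to $dR^2+\half R^2g_{S^4}$, where $g_{S^4}$ is the
unit round metric. Thus $h_c$ is a conical metric on $\sC$ for $c<3$, and
$h_2$ is the $G_2$ metric of \cite{BS,GPP}. By \eqref{H2} with $\K=\HH$, we
also have
\begin{equation}\label{h1}
h_c=\half dR^2+2R|dx|^2-2\al_1^2+(1-c)|\beta|^2,
\end{equation}
which is the form used in \cite{ABS}.

The Fubini-Study form $d(\al_1/R)$ has vertical part $-2\al_2\we\al_3/R^2$.
Halving this part and reversing its sign (cf.\ \cite{ES}) gives the
nearly-K\"ahler form $\omega$, and with it the 3-form of the cone:
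\begin{equation}\label{phi}
\omega=d(\al_1/R)+3R^{-2}\al_2\we\al_3,\qquad
\varphi=d\big(\tfrac13R^3\omega\big).
\end{equation}
Only the definitions \eqref{h3} and \eqref{phi} will be used; holonomy plays
no part in the proofs.

Now write $x=a+bj$ with $a,b\in\C^2$. In the real coordinates of \cite{ABS},
\[ a=(x_0+ix_1,\ x_4+ix_5),\qquad b=(x_2+ix_3,\ x_6+ix_7). \]
The vector field $X$ generates left multiplication by $e^{i\theta}$, which
sends $(a,b)$ to $(e^{i\theta}a,e^{i\theta}b)$. Right multiplication sends it
to $(e^{i\theta}a,e^{-i\theta}b)$. Together, the two circles rotate $a$ and
$b$ independently, so $Q$ is given by two complex Hopf maps
\[ \bu=\eta(a),\qquad \bv=\eta(b) \]
with values in $\R\oplus\C=\R^3$. We have $u=|a|^2$, $v=|b|^2$ and $R=u+v$.
Where $uv\ne0$, the Hopf connection forms
\[ \theta_a=u^{-1}\Im(a^*da),\qquad \theta_b=v^{-1}\Im(b^*db) \]
both take the value 1 on $X$. We also put
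\[ m=a^*b,\qquad f=a_0b_1-a_1b_0. \]

The rule $jz=\ol zj$, for $z\in\C$, gives
\begin{align*}
x^*dx&=a^*da+db^*\,b+(a^*db-da^*\,b)j,\\
(a_1+b_1j)\ol{(a_0+b_0j)}&=a_1\ol a_0+b_1\ol b_0+fj.
\end{align*}
Hence
\begin{equation}\label{split}
\al_1=u\theta_a-v\theta_b,\qquad \beta=a^*db-da^*\,b,\qquad
\eta(x)=(\bu+\bv,\ 2f),
\end{equation}
where $\R\oplus\HH$ has been identified with $\R^3\oplus\C$. Note that
\begin{equation}\label{X}
\beta(X)=2im,\qquad df(X)=2if.
\end{equation}
This is the situation of Lemma \ref{gram}(iii), and the next result evaluates
the quantities that it calls for.

\begin{lemma}\label{mf}
\begin{align*}
2|m|^2&=uv+\bu\cdot\bv, & 4\Re(\ol m\,\beta)&=\Ga_-,\\
2|f|^2&=uv-\bu\cdot\bv, & 4\Re(\ol f\,df)&=-\Ga_+.
\end{align*}
\end{lemma}

\begin{proof}
The left column follows from \eqref{H1} and Lagrange's identity
$|m|^2+|f|^2=uv$. Split $d=d_a+d_b$ into differentials in $a$ and in $b$, so
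that $\beta=(d_b-d_a)m$. The right column is obtained from the left by
applying the real derivation $d_b-d_a$ to the first row, and $d$ to the second.
\end{proof}

\section{The induced metric}\label{metric}

Substituting the expression \eqref{split} for $\eta(x)$ into \eqref{h3} gives
\begin{equation}\label{kc}
h_c=\half dR^2+\half|d\bu+d\bv|^2+k_c,\qquad k_c=2|df|^2+(3-c)|\beta|^2.
\end{equation}
The first two terms of \eqref{main} are already visible, and they have zero
contraction with $X$. By \eqref{X} and Lemma \ref{mf}, the function
$N_c=h_c(X,X)=k_c(X,X)$ equals
\begin{equation}\label{Nc}
N_c=8|f|^2+4(3-c)|m|^2=2(5-c)uv+2(1-c)\,\bu\cdot\bv.
\end{equation}
It is positive on $\sM'$ if $c<3$.

\begin{theorem}\label{g}
For $c<3$, the metric induced by $h_c$ on $\sM'$ is
\[ g_c=\half dR^2+\half|d\bu+d\bv|^2+\frac1{N_c}
\Big[2(3-c)|\bB|^2+\half(c-1)\Ga_+^2+\qart(c-1)(c-3)\Ga_-^2\Big]. \]
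In particular, $g_2$ is given by \eqref{main}.
\end{theorem}

\begin{proof}
By \eqref{kc} and Lemma \ref{gram}(ii), we must show that the square bracket
is $\Delta(k_c)$. By Lemma \ref{gram}(i),
\[ \Delta(k_c)=\half(3-c)\,\Delta(k_1)+\half(c-1)\,\Delta(k_3)
+(c-1)(c-3)\,\Delta(|\beta|^2), \]
since the two sides have the same coefficient of $c^2$ and agree at $c=1,3$.
Lemmas \ref{gram}(iii) and \ref{mf} give
\[ \Delta(k_3)=4\Delta(|df|^2)=\Ga_+^2,\qquad \Delta(|\beta|^2)=\qart\Ga_-^2. \]

For $c=1$, use \eqref{h1}. By \eqref{H2} with $\K=\C$, we have
$|da|^2=u\theta_a^2+|d\bu|^2/4u$, and likewise for $b$. Therefore
\begin{align*}
k_1&=2(u+v)(u\theta_a^2+v\theta_b^2)-2(u\theta_a-v\theta_b)^2\\
&\qquad+\half(u+v)\big(u^{-1}|d\bu|^2+v^{-1}|d\bv|^2\big)-\half|d\bu+d\bv|^2\\
&=2uv(\theta_a+\theta_b)^2+\frac{|\bB|^2}{2uv}.
\end{align*}
The first summand is killed by $\Delta$, the second has zero contraction with
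$X$, and $k_1(X,X)=8uv$. So $\Delta(k_1)=4|\bB|^2$ by Lemma \ref{gram}(ii).
\end{proof}

\begin{remark}
The proof is pointwise, so $c$ may be a function of $R$. Away from its zero
section, the complete $G_2$ metric on $\Lambda^2_-T^*S^4$ is, up to scale,
\[ (1-R^{-4})^{-1}dR^2+\half R^2g_{S^4}+(1-R^{-4})|\beta|^2,\qquad R>1 \]
(see \cite{BS,GPP}, or \cite[Section 2]{AL} for this parametrization). This is
$h_c+dR^2/(R^4-1)$ with $c=2+R^{-4}$. Its circle quotient is therefore
$g_c+dR^2/(R^4-1)$, with the same $c$.
\end{remark}

\section{A potential for the curvature}\label{curv}

The connection and curvature forms of $Q$ are
\[ \Theta_c=\frac2{N_c}\,X\ip h_c,\qquad F_c=d\Theta_c, \]
the factor 2 accounting for the trivial action of $-1$ on $\sC$. These
definitions still make sense for $c=3$, provided $f\ne0$. Let $\partial$ refer
to the complex structure on $\HH^2$ in which $a$ and $b$ are holomorphic. This
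is \emph{left} multiplication by $i$, and not the structure that defines
$\CP^3$.

\begin{proposition}\label{pot}
We have $\Theta_c=\Im\partial\log N_c$, and so
$F_c=i\partial\ol\partial\log N_c$. In particular,
$\Theta_1=\theta_a+\theta_b$ and $F_3=0$.
\end{proposition}

\begin{proof}
Since $f$ is holomorphic, $\partial|f|^2=\ol f\,df$. Moreover,
\[ \Im\partial|m|^2=\Im(\ol m\,a^*db+m\,b^*da)=\Im(\ol m\,\beta). \]
Lemma \ref{gram}(iii), together with \eqref{kc} and \eqref{Nc}, now gives
\[ 2X\ip h_c=8\Im(\ol f\,df)+4(3-c)\Im(\ol m\,\beta)=\Im\partial N_c. \]
The special cases follow from $N_1=8|a|^2|b|^2$ and $N_3=8|f|^2$.
\end{proof}

It remains to translate this into vector notation.

\begin{notation}
For $\R^3$-valued functions or forms, the triple product is
\[ \{\mathbf{A},\mathbf{A}',\mathbf{A}''\}
=\textstyle\sum\epsilon_{ijk}\,A_i\we A'_j\we A''_k. \]
With $\bs=\bu/u$ and $\bt=\bv/v$, set
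\[ \kappa=\bs\cdot\bt,\qquad \tau=\{\bs,\bt,d\bs-d\bt\},\qquad
\Omega=\{\bs+\bt,d\bs,d\bt\}. \]
\end{notation}

\begin{lemma}\label{S2}
We have $4F_1=\{\bs,d\bs,d\bs\}+\{\bt,d\bt,d\bt\}$, and
\[ 2\Im\partial\kappa=\tau,\qquad d\tau=\Omega-4\kappa F_1. \]
\end{lemma}

\begin{proof}
At $a=(1,0)$ we have $\bs=(1,0,0)$ and $d\bs=(0,2dx_4,2dx_5)$, where
$a_1=x_4+ix_5$. At this point,
\[ d\theta_a=2dx_4\we dx_5=\qart\{\bs,d\bs,d\bs\},\qquad
2\Im\partial\bs=(0,2dx_5,-2dx_4)=d\bs\times\bs. \]
In each case, equality of the outer terms is preserved by dilations and by
$U(2)$, which acts on $\bs$ by rotations. It therefore holds for all $a\ne0$.
The same applies to $b$ and $\bt$, and the first two assertions follow. Finally,
\[ d\tau=\Omega-\{\bt,d\bs,d\bs\}-\{\bs,d\bt,d\bt\}. \]
As $d\bs$ is orthogonal to $\bs$, we may replace $\bt$ by its projection
$\kappa\bs$ in the second term. Likewise, we may replace $\bs$ by $\kappa\bt$
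in the third.
\end{proof}

\begin{theorem}\label{F}
For $c<3$, the curvature on $\sM'$ is given by
\[ N_c^2F_c=4(3-c)\,u^2v^2\big(8F_1+(1-c)\Omega\big)=(3-c)(W+\widetilde W), \]
where
\[ W=\frac{8v^2}u\{\bu,d\bu,d\bu\}
+4(1-c)\big[du\we\{\bu,\bv,d\bv\}+u\{\bv,d\bu,d\bv\}\big] \]
and $\widetilde W$ is obtained from $W$ by exchanging $(\bu,u)$ and $(\bv,v)$.
\end{theorem}

\begin{proof}
Put $\vep=(1-c)/(5-c)$, so that $N_c=2(5-c)uv(1+\vep\kappa)$. By Proposition
\ref{pot} and Lemma \ref{S2},
\begin{equation}\label{Th}
\Theta_c=\Theta_1+\frac{\vep\tau}{2(1+\vep\kappa)}.
\end{equation}
Differentiating, and using $d\tau+4\kappa F_1=\Omega$,
\begin{align*}
2(1+\vep\kappa)^2F_c
&=2(1+\vep\kappa)^2F_1+\vep(1+\vep\kappa)\,d\tau-\vep^2d\kappa\we\tau\\
&=2F_1+\vep\Omega+\vep^2E
\end{align*}
for a 2-form $E$ that does not depend on $\vep$. Now $c=3$ corresponds to
$\vep=-1$, and $F_3=0$. Hence $E=\Omega-2F_1$ where $f\ne0$, and on all of
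$\sM'$ by continuity. Thus
\[ 2(1+\vep\kappa)^2F_c=(1+\vep)\big(2(1-\vep)F_1+\vep\Omega\big). \]
Multiplying by $2(5-c)^2u^2v^2$ gives the first equality of the theorem. For
the second, substitute $d\bs=u^{-1}d\bu-u^{-2}\bu\,du$ and its analogue for
$d\bt$, to get
\begin{align*}
u^3\{\bs,d\bs,d\bs\}&=\{\bu,d\bu,d\bu\},\\
u^2v^2\{\bt,d\bs,d\bt\}&=du\we\{\bu,\bv,d\bv\}+u\{\bv,d\bu,d\bv\}.
\end{align*}
The exchange of $\bu$ and $\bv$ supplies the other halves of $F_1$ and $\Omega$.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Theorem 5.5]{ABS}, the factor $3-c$ multiplies
only the first term of $W$. This makes no difference for $c=1$ or $c=2$, but
for other values the factor is needed on both terms. Indeed, \eqref{Th} shows
that $F_c-F_1$ is exact on $\sM'$, so the integral of $F_c$ over the sphere
$\{\bu=\bv,\ u=1\}$ cannot depend on $c$. On this sphere, Theorem \ref{F}
gives $F_c=\half\{\bs,d\bs,d\bs\}$. The printed formula gives $(7-3c)/(3-c)^2$
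times as much, and this ratio equals 1 only for $c=1,2$.
\end{remark}

\section{Darboux coordinates}\label{symp}

Lemma \ref{mf} also determines the 2-form $\sigma=X\ip\varphi$. Following
\cite{ABS}, set
\[ \bp=\bu+\bv,\qquad \bq=R(\bu-\bv). \]
Since $R$ is not a smooth function of $(\bu,\bv)$ where $uv=0$, non-degeneracy
of $\sigma$ at those points has to be understood in the chart $(\bp,\bq)$. The
following version of \cite[Theorem 7.2]{ABS} makes this explicit.

\begin{theorem}\label{si}
On the whole of $\sC$,
\[ \sigma=-\half\sum_{i=1}^3dp_i\we dq_i. \]
The map $(\bu,\bv)\mapsto(\bp,\bq)$ is a homeomorphism of $\R^6$ and restricts
to a diffeomorphism of $\sM'$ onto its image. Thus $\sigma$ is non-degenerate
on $\sM'$, and extends in the chart $(\bp,\bq)$ to a symplectic form on $\sM$.
\end{theorem}

\begin{proof}
Let $\mu=\al_1(X)=u-v$. By \eqref{X} and Lemma \ref{mf},
\[ X\ip(\al_2\we\al_3)=\Im\big(\ol{\beta(X)}\,\beta\big)
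=-2\Re(\ol m\,\beta)=-\half\Ga_-. \]
The flow of $X$ preserves $R$ and each $\al_i$, so Cartan's formula applied to
\eqref{phi} gives
\[ \sigma=-d\big(\tfrac13R^3X\ip\omega\big)
=d\big(\tfrac13R^3d(\mu/R)+\half R\,\Ga_-\big)
=\half d\big(R^2d\mu+R\,\Ga_-\big). \]
From \eqref{BGa},
\[ R\,d\mu+\Ga_-=u\,du-v\,dv+\bu\cdot d\bv-\bv\cdot d\bu=(\bu-\bv)\cdot d\bp. \]
Hence $\sigma=\half d(\bq\cdot d\bp)$, as stated.

Now fix $\bp$ and let $\br=\bu-\bv$ vary. The function
$R=\half|\bp+\br|+\half|\bp-\br|$ is even and convex in $\br$, so it is
non-decreasing along rays from the origin. Also $R\geqslant|\br|$. Therefore
$\br\mapsto\bq=R\br$ maps each ray bijectively to itself, and
$|\bq|\geqslant|\br|^2$. It follows that $(\bp,\br)\mapsto(\bp,\bq)$ is a
proper continuous bijection, and so a homeomorphism. On $\sM'$, it has
Jacobian determinant $R^2(R+\br\cdot\nabla_{\br}R)\geqslant R^3>0$.
\end{proof}

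\end{document}
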